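\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Closed timelike curves in regular multi-centred solutions]{Closed timelike curves\\ in regular multi-centred solutions of supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth, simply connected, asymptotically flat supersymmetric solitons of five-dimensional minimal supergravity with Gibbons--Hawking base which satisfy the bubble equations, have everywhere positive quartic invariant, and contain a closed timelike curve through every point. Thus the standard regularity conditions for microstate geometries do not imply causality, which answers a question going back to Berglund, Gimon and Levi. The same holds for multi-centred black holes in four dimensions.
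\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Multi-centred solutions are a principal source of black holes and solitons in five dimensions, and of horizonless geometries with the charges of a black hole. They are built from harmonic functions, so the difficulty lies in deciding which of them are acceptable spacetimes. Five-dimensional minimal supergravity is Einstein--Maxwell theory with a Chern--Simons term. By \cite{GGHPR}, four harmonic functions $H,K,L,M$ on a domain in $\R^3$ determine a supersymmetric solution with metric
\begin{equation}\label{f:metric}
g=-f^2(dt+\omega_\psi\eta+\hat\omega)^2+f^{-1}\left(H^{-1}\eta^2+Hg_{\R^3}\right).
\end{equation}
The last bracket is a Gibbons--Hawking metric \cite{GH}, in which $H$ may change sign. The form $\eta$ is a connection on a circle bundle with fibre coordinate $\psi$ of period $4\pi$, and
\begin{equation}\label{f:data}
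\begin{gathered}
*d\eta=dH,\qquad f=\frac{H}{K^2+HL},\qquad \omega_\psi=\frac{K^3}{H^2}+\frac{3KL}{2H}+M,\\
*d\hat\omega=H\,dM-M\,dH+\tfrac32(K\,dL-L\,dK).
\end{gathered}
\end{equation}

Bena--Warner \cite{BW1} and Berglund--Gimon--Levi \cite{BGL} found that this ansatz contains asymptotically flat solitons. Choose centres $p_1,\dots,p_n\in\R^3$, signs $h_i=\pm1$ with $\sum h_i=1$, and real numbers $x_i$. Put $r_i=|p-p_i|$ and $k=\sum h_ix_i$, and let
\begin{equation}\label{f:harmonic}
H=\sum\frac{h_i}{r_i},\qquad K=\sum\frac{h_ix_i}{r_i},\qquad L=1-\sum\frac{h_ix_i^2}{r_i},\qquad M=-\frac{3k}{2}+\sum\frac{h_ix_i^3}{2r_i}.
\end{equation}
The form $\hat\omega$ exists on the complement of the centres precisely when the \emph{bubble equations}
\begin{equation}\label{f:bubble}
\sum_{j\neq i}\frac{h_j(x_i-x_j)^3}{|p_i-p_j|}=3(x_i-k)
\end{equation}
hold. The metric is smooth and Lorentzian where $K^2+HL>0$. The circle fibres are spacelike where the \emph{quartic invariant}
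\begin{equation}\label{f:Q}
Q=HL^3+\tfrac34K^2L^2-2K^3M-3HKLM-H^2M^2
\end{equation}
is positive. Finally, $dt$ is timelike where $Q>|\hat\omega|^2$.

The last condition differs in nature from the others, because $\hat\omega$ depends nonlocally on the harmonic functions. Berglund, Gimon and Levi left open whether it imposes further constraints on the centres \cite[\S\S4.3,\,4.6]{BGL}. The bubble equations alone do not exclude closed timelike curves \cite[\S6.5]{BW2}, and such curves also occur in over-rotating black holes \cite{GibHer}. However, in the asymptotically flat examples known to us either the bubble equations fail or $Q$ fails to be positive. Positivity of $Q$ has accordingly been used as the test for the absence of closed timelike curves, for instance in the large numerical survey \cite[\S3.2]{ARR}. The classification theorems of Breunh\"older--Lucietti \cite{BL} and Katona--Lucietti \cite{KL} assume global hyperbolicity, and so do not decide the matter. In four-dimensional Einstein--Maxwell theory regularity does force causality: Chru\'sciel, Reall and Tod \cite{CRT} showed that regular Israel--Wilson--Perj\'es black holes are static.

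In this work we show that positivity of $Q$ is not sufficient.

\begin{thm}\label{t:main}
There exist distinct points $p_1,\dots,p_n\in\R^3$, signs $h_i=\pm1$ with $\sum h_i=1$, and integers $x_i$ such that the functions \eqref{f:harmonic} have the following properties:
\begin{enumerate}
\item The bubble equations \eqref{f:bubble} hold.
\item One has $Q>0$ and $K^2+HL>0$ on $\R^3\setminus\{p_i\}$, and $r_iQ$ has a positive limit at $p_i$.
\item The solution \eqref{f:metric} extends smoothly over the centres, to a simply connected asymptotically flat spacetime.
\item Any two points of this spacetime are joined by a future-directed timelike curve. In particular there is no event horizon, and every point lies on a closed timelike curve.
\end{enumerate}
\end{thm}

Reducing \eqref{f:metric} along the circle gives the multi-centred solutions of Denef \cite{Denef,BD} in four-dimensional $\mathcal N=2$ supergravity with one vector multiplet and cubic prepotential. Their metric is
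\begin{equation}\label{f:4d}
g_4=-Q^{-1/2}(dt+\hat\omega)^2+Q^{1/2}g_{\R^3}.
\end{equation}
It is asymptotically flat when $Q$ has a positive limit at infinity, and a centre at which $r_i^4Q$ has a positive limit is an extremal black hole. In contrast with \cite{CRT}, we have the following:

\begin{thm}\label{t:4d}
There exist harmonic functions $H,K,L,M$, each a constant plus a finite combination of the $1/r_i$, such that $\hat\omega$ exists and $Q>0$ on $\R^3\setminus\{p_i\}$, the function $Q$ has a positive limit at infinity, $r_i^4Q$ has a positive limit at every $p_i$, and $g_4$ has a closed timelike curve through every point.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item By item (4) of Theorem \ref{t:main}, no choice of gauge for $\hat\omega$ achieves $Q>|\hat\omega|^2$. By item (3), the closed timelike curves cannot be removed by passing to a cover.
\item Minimal supergravity is the equal-charge sector of the three-charge theory used in \cite{BW1,BGL,ARR}, so the examples belong to that theory as well. The $x_i$ being integers is the flux quantization condition, in suitable units.
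\item It is conjectured in \cite{ARR} that closed timelike curves are absent exactly when a certain matrix is positive definite, their absence being tested by the sign of $Q$. Theorem \ref{t:main} shows that the statement about closed timelike curves and the statement about $Q$ are different. We do not decide either one.
\item The spacetimes are stationary, so there is no conflict with Hawking's theorem \cite{Hawking} on the formation of closed timelike curves.
\item The proof gives no bound on the number of centres, and does not treat the case of collinear centres.
\end{enumerate}
\end{rmk}

We now describe the proof and the plan of the paper. In \S\ref{s:background} we assemble $H,K,L,M$ into a harmonic map $P$ to the space of binary cubics. Then $Q$ is the discriminant, the residue of $P$ at a centre is the cube of a linear form, and the bubble equation says that this form divides the regular part of $P$. Closed timelike curves appear as soon as the flux of $d\hat\omega$ through some disc exceeds the integral of $\sqrt Q$ over its boundary.

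In \S\ref{s:continuous} we replace the centres by a continuous distribution. The bubble equations become the conservation of the current $*d\hat\omega$, and positivity of the densities becomes a strict differential inequality, which a large current helps to satisfy. If the cubic only rotates, the current is a positive multiple of a gradient, as in a conductor, and so it cannot circulate. The main point is that a rapidly oscillating family of cubics can act as a battery while respecting the inequality. We connect such a battery to a circuit, using a homogenization theorem of Marino and Spagnolo \cite{MS}, and obtain arbitrarily large flux with $Q$ bounded.

In \S\ref{s:discrete} we return to finitely many centres and solve the bubble equations exactly, by the implicit function theorem. In \S\ref{s:construction} we add centres of small charge, so that every small change of the charges can be compensated by moving the centres. This allows us to make the charges integral, to split them into units, and to add the constant terms in \eqref{f:harmonic}.

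\section{Background}\label{s:background}

In this section we rewrite the ansatz in terms of binary cubics. We then reduce items (3) and (4) of Theorem \ref{t:main} to statements on $\R^3$.

\subsection{Binary cubics}

We identify a cubic form in $X,Y$ with a polynomial in $x=X/Y$, and set
\[
P=Hx^3-3Kx^2-3Lx-2M.
\]
The space of cubics carries the $SL_2(\R)$-invariant symplectic form determined by $\ip{P,(x-y)^3}=P(y)$. For linear forms $\ell,m$ one has $\ip{\ell^3,m^3}=-\det(\ell,m)^3$, and $\ip{P,\ell^3}=0$ if and only if $\ell$ divides $P$. In this notation
\begin{equation}\label{f:omega}
d\hat\omega=\tfrac12*\ip{P,dP}.
\end{equation}
The functions \eqref{f:harmonic} correspond to
\begin{equation}\label{f:P}
P=3(k-x)+\sum\frac{h_i(x-x_i)^3}{r_i},
\end{equation}
and \eqref{f:bubble} says that $x_i$ is a root of the regular part of $P$ at $p_i$.

The discriminant of $P$ is $108\,Q$. Hence $Q$ is $SL_2(\R)$-invariant, and $Q>0$ exactly when $P$ has three distinct real linear factors. Set $N=K^2+HL$ and $W=H^2\omega_\psi$. Then
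\[
N^3=H^2Q+W^2.
\]
If $H=0$ then $W=K^3$ and $Q$ is a multiple of $K^2$. It follows that $Q>0$ implies $N>0$.

\begin{lemma}\label{l:Q}
There is an invariant polynomial $Q'(P,\ell)$, cubic in each argument, such that
\begin{equation}\label{f:expand}
Q(P+\lambda\ell^3)=Q(P)+\lambda Q'(P,\ell)-\tfrac14\lambda^2\ip{P,\ell^3}^2.
\end{equation}
If $\ell$ divides $P$, then $Q'(P+\lambda\ell^3,\ell)=Q'(P,\ell)$, and this is nonzero exactly when $\ell$ is a simple factor of $P$.
\end{lemma}

\begin{proof}
By invariance take $\ell=X$, so that $H$ is replaced by $H+\lambda$. Then $\ip{P,\ell^3}=-2M$, and \eqref{f:Q} gives $Q'=L^3-3KLM-2HM^2$. If $\ell$ divides $P$, then $M=0$ and $Q'=L^3$.
\end{proof}

\subsection{Smoothness and causality}

The next proposition is known \cite{BW1,BGL,GW,KL}. We include the argument because the usual statements have causality among their hypotheses. The Maxwell field of the solution is \cite[(17)]{KL}
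\[
F=\tfrac{\sqrt3}{2}\Big(d\big(f(dt+\omega_\psi\eta+\hat\omega)-KH^{-1}\eta\big)+*dK\Big).
\]

\begin{prop}\label{p:smooth}
Items (1) and (2) of Theorem \ref{t:main} imply item (3).
\end{prop}

\begin{proof}
The right side of \eqref{f:omega} is closed, and \eqref{f:bubble} says that its periods vanish. So $\hat\omega$ exists. With $\theta=dt+\hat\omega$ we have
\begin{equation}\label{f:KK}
g=\frac{Q}{N^2}\Big(\eta-\frac WQ\theta\Big)^2+N\Big(g_{\R^3}-\frac{\theta^2}{Q}\Big),\qquad f\omega_\psi-\frac KH=\frac{KL+2HM}{2N}.
\end{equation}
Thus $g$ and $F$ are smooth, and $g$ is Lorentzian, over $\R^3\setminus\{p_i\}$.

A translation of $x$ changes neither $g$ nor $F$, so near $p_i$ we may assume $x_i=0$. Then $K,L,M$ are smooth at $p_i$, and $M(p_i)=0$. Also $r_iQ\to h_iL(p_i)^3$, so $h_iL(p_i)>0$. The Gibbons--Hawking metric of $(h_iH,h_i\eta)$ extends smoothly to a $4$-ball by adding a point \cite{GH}. On this ball the coordinates $p^a$ of $\R^3$, the function $H^{-1}$, the form $H^{-1}\eta$, and the K\"ahler forms $dp^a\wedge\eta+H*dp^a$ are smooth. Hence $f^{-1}=L+K^2/H$ is smooth, with the sign of $h_i$, and $(\omega_\psi-M)\eta$ is smooth. Moreover
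\[
d(M\eta+\hat\omega)=dM\wedge\eta+H*dM+\tfrac32*(K\,dL-L\,dK)
\]
is smooth. As the punctured ball is simply connected, $M\eta+\hat\omega$ is a smooth form plus an exact form, and we absorb the latter in $dt$. Then $g$ and $F$ extend over the centre.

The spacetime is $\R$ times a $4$-manifold with a circle action, which has fixed points and orbit space $\R^3$. It is therefore simply connected. At infinity translate $x$ so that $k=0$. Then $H=r^{-1}+O(r^{-2})$, $K=O(r^{-2})$, $L=1+O(r^{-1})$ and $M=O(r^{-1})$, and one can take $\hat\omega=O(r^{-2})$. This is asymptotic flatness, with radial coordinate $2\sqrt r$.
\end{proof}

\begin{defn}\label{d:disc}
An oriented closed disc $D$, near which $P$ is smooth and $Q(P)>0$, is \emph{overspun} if
\begin{equation}\label{f:overspun}
\frac12\int_D*\ip{P,dP}>\int_{\del D}\sqrt{Q(P)}\,ds.
\end{equation}
\end{defn}

This condition is invariant under dilations of $\R^3$ and under $GL_2^+(\R)$. It is stable under perturbations of $P$ which are $C^1$-small near $D$.

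\begin{prop}\label{p:ctc}
In the situation of Proposition \ref{p:smooth}, if there is an overspun disc then item (4) of Theorem \ref{t:main} holds.
\end{prop}

\begin{proof}
Choose $\lambda>1$ so that \eqref{f:overspun} remains true when its right side is multiplied by $\lambda$. By \eqref{f:KK}, a path in $\R^3\setminus\{p_i\}$ has a future-directed timelike lift on which $\theta=\lambda\sqrt Q\,ds$ and $\eta=W\theta/Q$. Along the lift of $\del D$, the coordinate $t$ decreases by a fixed amount on each lap.

Take two points not lying over centres. Travel from the first to $\del D$, make many laps, and continue to the point of $\R^3$ beneath the second. We arrive as early as we like. By \eqref{f:KK}, a timelike curve which stays over this point for a long enough time can end at any value of $\psi$, so we reach the second point. The points over centres form a set with empty interior, and are reached by adding short timelike segments.
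\end{proof}

\section{Continuous distributions of centres}\label{s:continuous}

In this section we solve a continuous version of the problem, without the constant term in \eqref{f:P}. That problem is conformally invariant. We work on $S^3=\R^3\cup\{\infty\}$, with a metric in the standard conformal class which is Euclidean on a large ball containing all the explicit constructions below. We write $\LL=-\Delta+\frac18\mathrm{scal}$ for its conformal Laplacian, which is a positive operator. In \S\ref{ss:positivity} we derive the differential inequality to be solved. In \S\ref{ss:layers} and \S\ref{ss:circuit} we build the battery and the circuit, and in \S\ref{ss:oscillation} we combine them.

\subsection{The positivity condition}\label{ss:positivity}

Let $\mathcal U\cong SL_2(\R)$ be the set of complex linear forms $u$ with $\det(\Re u,\Im u)=1$, and let $u_0=X+iY$. For a function $\varphi>0$ and a map $u$ to $\mathcal U$, put
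\[
P=\varphi\Re(u^3)=4\varphi\,\ell_0\ell_1\ell_2,\qquad \ell_\nu=\Re(e^{2\pi i\nu/3}u).
\]
Evaluating at $u_0$, where $\Re(u_0^3)=x^3-3x$, gives $Q(P)=\varphi^4$ and $Q'(P,\ell_\nu)=\varphi^3$. We can write
\[
du=ia\,u+b\,\bar u
\]
with a real $1$-form $a$ and a complex $1$-form $b$. Since $\ip{u^3,\bar u^3}=-8i$, we have
\begin{equation}\label{f:current}
\ip{P,dP}=-12\varphi^2a.
\end{equation}
Below, the dot product is extended complex bilinearly.

\begin{lemma}\label{l:positive}
Suppose that
\begin{gather}
\dv(\varphi^2a)=0,\label{f:div}\\
\frac{\LL\varphi}{\varphi}+9|a|^2>7|b|^2+2\left|\varphi^{-2}\dv(\varphi^2b)+4i\,a\cdot b\right|.\label{f:ineq}
\end{gather}
Then $\LL P=\sum_\nu\rho_\nu\ell_\nu^3$ with smooth positive functions $\rho_0,\rho_1,\rho_2$.
\end{lemma}

\begin{proof}
We have $d(u^3)=3ia\,u^3+3b\,u^2\bar u$ and $d(u^2\bar u)=\bar b\,u^3+ia\,u^2\bar u+2b\,u\bar u^2$. Hence
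\begin{align*}
\varphi^{-1}\Delta(\varphi u^3)={}&\left(\varphi^{-1}\Delta\varphi-9|a|^2+3|b|^2+3i\varphi^{-2}\dv(\varphi^2a)\right)u^3\\
&+3\left(\varphi^{-2}\dv(\varphi^2b)+4i\,a\cdot b\right)u^2\bar u+6(b\cdot b)\,u\bar u^2.
\end{align*}
Taking real parts gives $\LL P=\Re(A_3u^3+A_1u^2\bar u)$. Here $A_3$ is real by \eqref{f:div}, and $A_3>\frac23|A_1|$ by \eqref{f:ineq}. Since $\ell_\nu^3=\frac14\Re(u^3)+\frac34\Re(e^{2\pi i\nu/3}u^2\bar u)$, the claim holds with $\rho_\nu=\frac43A_3+\frac89\Re(e^{-2\pi i\nu/3}A_1)$.
\end{proof}

\subsection{Layered solutions}\label{ss:layers}

We first treat data depending on one variable $\tau$, with $\LL=-\del_\tau^2$. Then \eqref{f:div} says $a=j\varphi^{-2}d\tau$ for a constant $j$. For $\zeta$ in the unit disc put
\[
u_\zeta=\frac{u_0+\zeta\bar u_0}{\sqrt{1-|\zeta|^2}}\in\mathcal U,\qquad \mathcal A=-\frac{\Im(\bar\zeta\,d\zeta)}{1-|\zeta|^2}.
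\]
For $u=e^{i\gamma}u_\zeta$ one computes $a=d\gamma+\mathcal A$. Given $\varphi(\tau)$, $\zeta(\tau)$ and $j$, we define the \emph{layer} with these data to be $U(\tau)=e^{i\gamma(\tau)}u_{\zeta(\tau)}$, where
\[
\gamma(0)=0,\qquad \gamma'=j\varphi^{-2}-\mathcal A(\zeta').
\]
Means of periodic functions are taken over a period in $\tau$.

\begin{prop}\label{p:layers}
There exist $\epsilon_0>0$, a smooth family of positive $3$-periodic functions $\varphi_\chi(\tau)$ for $\chi\in[0,1]$, and a smooth $3$-periodic curve $\zeta(\tau)$ in the unit disc, such that:
\begin{enumerate}
\item $\varphi_0=1$, and $\varphi_\chi^{-2}$ has mean $1$ for all $\chi$.
\item The function $E(e)=\frac13\int_{e\zeta}\mathcal A$, with the integral taken over a period, is nonnegative for $e\in[0,1]$, and $E(1)\geq10$.
\item If $|j-1|\leq\epsilon_0$, and either $e=0$ or $\chi=1$, then $\varphi_\chi$ and the layer with data $(\varphi_\chi,e\zeta,j)$ satisfy \eqref{f:ineq}.
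\end{enumerate}
\end{prop}

\begin{proof}
Take $j=1$ first. Use the variable $s$ with $ds=a=\varphi^{-2}d\tau$, and write $\varphi=1/q$ and $b=\beta\,ds$. Since $\del_\tau=q^2\del_s$, inequality \eqref{f:ineq} divided by $q^4$ reads
\begin{equation}\label{f:hill}
\frac{q_{ss}}{q}+9>7|\beta|^2+2|\beta_s+4i\beta|.
\end{equation}
The right side depends only on the curve in the disc, as a function of $s$.

Let $\zeta(s)$ be $3$-periodic and zero on $[\frac12,\frac52]$. On $I=[-\frac12,\frac12]$ let it run clockwise many times around the circle $|\zeta-\frac14|=\frac14$. As $d\mathcal A$ is a negative multiple of the area form, item (2) holds. For the curves $e\zeta$, the right side of \eqref{f:hill} vanishes on $[\frac12,\frac52]$, and on $I$ it is less than a constant $\Lambda^2$.

Write $q_s/q=3\tan\vartheta$, so that $q_{ss}/q+9=3(\vartheta_s+3)\sec^2\vartheta$. On $I$ take $q=\cosh\Lambda s$. Over the remaining interval, of length $2$, the angle $\vartheta$ has to decrease by less than $\pi$. So it extends to a smooth odd $3$-periodic function with values in $(-\frac\pi2,\frac\pi2)$ and $\vartheta_s>-3$. The resulting $q$ is positive and $3$-periodic, and satisfies \eqref{f:hill} for every $e$.

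Put $q_\chi=c_\chi(1-\chi+\chi q)$, with $c_\chi>0$ chosen so that $\int_0^3q_\chi^{-2}ds=3$. Then $(q_\chi)_{ss}+9q_\chi>0$, which is \eqref{f:hill} for $e=0$. Express $\varphi_\chi=1/q_\chi$ in the variable $\tau=\int_0^sq_\chi^{-2}ds$, and express $\zeta$ in this variable for $\chi=1$. The period in $\tau$ is $3$, and $\int_0^3\varphi_\chi^{-2}d\tau=\int_0^3ds=3$. This proves item (1), and item (3) for $j=1$. By compactness item (3) persists for $j$ near $1$.
\end{proof}

The mean of $\gamma'$ is $j-E(e)$. Thus the phase can decrease on average while the current $j$ is positive, and $E$ plays the role of an electromotive force. We denote the mean of $\varphi_\chi^2$ by $m(\chi)$, so that $m(0)=1$.

\subsection{Closing the circuit}\label{ss:circuit}

Use coordinates $(y,z)\in\R^2\times\R$. Fix smooth functions $\chi,e$ of $(y/R,z)$ with values in $[0,1]$, where $R$ is a large constant. We require that both are supported in
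\[
C=\{|y|\leq10R,\ |z|\leq1\},
\]
that $\chi=1$ on the support of $e$, that $e$ is even in $z$, and that $e=1$ on $\{|y|\leq9R,\ |z|\leq\frac12\}$. We regard $m=m(\chi)$ and $E=E(e)$ as functions on $S^3$. Let $A$ be the endomorphism equal to $\mathrm{diag}(m,m,1)$ on $C$ and to the identity elsewhere. For a positive function $\sigma$ on $S^3$, let $\alpha$ be the solution, unique up to a constant, of
\begin{equation}\label{f:ohm}
\dv\big(\sigma(A\N\alpha+E\,\del_z)\big)=0.
\end{equation}

\begin{prop}\label{p:circuit}
For $R$ large there is a smooth $\sigma>0$ such that $j:=\del_z\alpha+E$ satisfies $|j-1|<\epsilon_0$ on $C$.
\end{prop}

The current has to flow upward even at the rim of $C$, where there is no electromotive force. We arrange this by leading the output of the middle of $C$ into the rim, and the output of the rim into the middle. The use of interlocking conductors to control the direction of a field in three dimensions appears in \cite{BMN}.

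\begin{proof}
\textbf{Step 1} (A local solution). On $Z=\{|y|\leq11R,\ |z|\leq2\}$ put
\[
\alpha_0=\int_0^z(1-E)\,dz,\qquad \xi=A\N\alpha_0+E\,\del_z=m\N_y\alpha_0+\del_z.
\]
The field $\xi$ equals $\del_z$ for $|y|\geq10R$, so every flow line runs from the bottom of $Z$ to the top. Label the lines by their position $y$ at $z=0$. Solve $\dv(\sigma_0\xi)=0$ along the lines, with $\sigma_0=1$ at $z=0$. Then $(\sigma_0,\alpha_0)$ solves \eqref{f:ohm} on $Z$ with $j=1$, and the flux of $\sigma_0\xi$ is the area form in the label $y$.

Let $\alpha_+(y)$ and $\alpha_-(y)$ be the values of $\alpha_0$ at the top and at the bottom of the line $y$. Since $E\geq0$, we have $\alpha_+\leq2$ and $\alpha_-\geq-2$. As $\N_y\alpha_0=O(1/R)$, for $R$ large the lines with $|y|\leq8R$ stay in $\{|y|\leq9R\}$. Since $E(1)\geq10$, for these lines $\alpha_+\leq-3$ and $\alpha_-\geq3$. Fix such an $R$.

\textbf{Step 2} (The return wire). Consider the map
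\[
T\colon(|y|^2,\arg y)\mapsto(121R^2-|y|^2,-\arg y).
\]
It preserves area and orientation, and one of $y$, $Ty$ always has norm at most $8R$. Hence
\begin{equation}\label{f:downhill}
\alpha_+(y)<\alpha_-(Ty).
\end{equation}
In the coordinates $(|y|^2,\arg y)\in(0,121R^2)\times(-\pi,\pi)$, the map $T$ is a rotation by $\pi$. So there is a $T$-invariant smooth closed disc $Y$ whose complement in $\{|y|\leq11R\}$ has area as small as we like. Embed a handle $Y\times[0,1]$ in the exterior of $Z$, meeting $Z$ only at its ends and transversally, so that $\{y\}\times[0,1]$ runs from the top of the line $y$ to the bottom of the line $Ty$.

Define a vector field $J$ as follows. On the lines with labels in $Y$ it is $\sigma_0\xi$. On the handle it is tangent to the curves $\{y\}\times[0,1]$, with the area form of $Y$ as flux. Elsewhere it is zero. Then $\dv J=0$ in the sense of distributions. Extend $\alpha_0$ affinely along these curves, and then to a Lipschitz function on $S^3$. By \eqref{f:downhill}, $J\cdot\N\alpha_0>0$ on the handle. So on the handle there is a smooth positive definite symmetric $\mathsf K$ with $\mathsf K\N\alpha_0=J$. Set $\mathsf K=\sigma_0A$ on $Z$, and $\mathsf K=\epsilon\,\mathrm{Id}$ on the rest of $S^3$.

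Let $\alpha_1$ solve $\dv\big(\mathsf K(\N\alpha_1+E\,\del_z)\big)=0$, and put $\mathcal R=J-\mathsf K(\N\alpha_0+E\,\del_z)$. Testing with $\alpha_1-\alpha_0$ and using $\dv J=0$ gives
\[
\int\mathsf K\N(\alpha_1-\alpha_0)\cdot\N(\alpha_1-\alpha_0)\leq\int\mathsf K^{-1}\mathcal R\cdot\mathcal R.
\]
The field $\mathcal R$ vanishes on the handle and on the lines with labels in $Y$. Choosing first $Y$ and then $\epsilon$, we make the right side arbitrarily small. In $Z$ the difference $\alpha_1-\alpha_0$ solves a fixed homogeneous elliptic equation with smooth coefficients. By interior estimates we may assume $|\N(\alpha_1-\alpha_0)|<\epsilon_0/2$ on $C$.

\textbf{Step 3} (Isotropy). The theorem of Marino and Spagnolo \cite{MS} states that every bounded, uniformly elliptic, symmetric coefficient matrix on a Euclidean domain is the $G$-limit of scalar coefficients with uniform upper and positive lower bounds. Apply it on the handle, and leave $\mathsf K$ unchanged elsewhere. Since $G$-convergence is local \cite{JKO}, the corresponding solutions converge weakly in $H^1(S^3)$ to $\alpha_1$. The new coefficients have the form $\sigma A$, with $\sigma=\sigma_0$ on $Z$. Approximate such a $\sigma$ almost everywhere by smooth functions with uniform bounds, equal to $\sigma_0$ on a fixed neighbourhood of $C$. The solutions again converge in $H^1$. In both limits, interior estimates give $C^1$ convergence on $C$.
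\end{proof}

Outside $C$ we will have $b=0$, and $a$ will be close to a large multiple of $d\alpha$. This gives \eqref{f:ineq} except near the critical points of $\alpha$, which we treat next.

\begin{lemma}\label{l:critical}
In Proposition \ref{p:circuit} one can also arrange that $\LL\sqrt\sigma>0$ at every critical point of $\alpha$ outside $C$.
\end{lemma}

\begin{proof}
On $\del C$ we have $\del_z\alpha=j\neq0$. So the critical set in the connected open set $S^3\setminus C$ is compact, and $\alpha$ is not constant there. The conclusion of Proposition \ref{p:circuit} is stable under small perturbations of $\sigma$.

We first make the critical points nondegenerate. Let $p$ be one of them, and let $v$ be normal coordinates at $p$. A variation $\dot\sigma$ supported away from $C\cup\{p\}$ changes the derivative of $\alpha$ at $p$, in a direction $\xi\neq0$, by $-\int\dot\sigma\,\N\alpha\cdot\N w$. Here $w$ is the derivative in the direction $\xi$ of the Green's function of \eqref{f:ohm} with respect to its pole. Its leading term is a nonzero multiple of $\xi\cdot v/|v|^3$. By strong unique continuation \cite{Aron}, the leading term of $\alpha-\alpha(p)$ is a nonzero homogeneous harmonic polynomial $h$, of some degree $d$. If $\N\alpha\cdot\N w$ vanished near $p$, its leading term would give
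\[
|v|^2\del_\xi h=3d\,(\xi\cdot v)\,h.
\]
Then $|v|^2$ would divide $h$, which is impossible for a harmonic polynomial. So the variations $\dot\sigma$ move $d\alpha(p)$ in all directions. By compactness, finitely many of them do so at every critical point. By Sard's theorem, after a small perturbation the critical points outside $C$ are nondegenerate, hence finite in number.

Now replace $\sigma$ by $e^{2\phi}\sigma$, where near each critical point $\phi=-\Lambda|v|^2\varrho(v/r)$ and $\varrho$ is a cutoff equal to $1$ on the unit ball. As $r\to0$ we have $\|\phi\|_{C^{0,1/2}}=O(r^{3/2})$. By Schauder estimates $\N\alpha$ changes uniformly by $O(r^{3/2})$, so all new critical points outside $C$ lie within $O(r^{3/2})$ of the old ones. There $\LL\sqrt\sigma/\sqrt\sigma$ has increased by $6\Lambda+o(1)$. Take $\Lambda$ large and then $r$ small.
\end{proof}

\subsection{Solutions with large flux}\label{ss:oscillation}

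We now insert the layers at high frequency, in the manner of Nash's corrugations \cite{Nash}.

\begin{thm}\label{t:continuous}
There is a smooth pair $(\varphi,u)$ on $S^3$ satisfying \eqref{f:div} and \eqref{f:ineq}, for which $P=\varphi\Re(u^3)$ has an overspun disc contained in $C$.
\end{thm}

\begin{proof}
Take $\sigma,\alpha,j$ from Proposition \ref{p:circuit} and Lemma \ref{l:critical}. For $p\in C$ let $U(\tau,p)$ be the layer with data $(\varphi_{\chi(p)},e(p)\zeta,j(p))$. Since $\del_z\alpha=j-E$, the map
\[
w(\tau,p)=e^{-i\tau\del_z\alpha(p)}U(\tau,p)
\]
is $3$-periodic in $\tau$. It extends smoothly by $u_0$ outside $C$. For a large parameter $\kappa$, and a real function $\beta$ to be chosen, put
\[
\varphi=\sqrt\sigma\,\varphi_\chi(\kappa z),\qquad u=e^{i(\kappa\alpha+\beta)}w(\kappa z,p).
\]
We write $O_{\mathrm{per}}(1)$ for expressions $F(\kappa z,p)$, where $F$ is smooth, independent of $\kappa$, periodic in its first argument, and zero for $p\notin C$. On $C$ we have
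\begin{equation}\label{f:a}
a=d\beta+\kappa\big(d_y\alpha+j\varphi_\chi^{-2}dz\big)+O_{\mathrm{per}}(1).
\end{equation}
Therefore, on all of $S^3$,
\[
\varphi^2a=\varphi^2\N\beta+\kappa\sigma(A\N\alpha+E\,\del_z)+\kappa\sigma(\varphi_\chi^2-m)\N_y\alpha+O_{\mathrm{per}}(1).
\]
The second term is divergence free by \eqref{f:ohm}. For the third, consider the horizontal vector field
\[
V=\sigma\Big(\int_0^{\kappa z}(\varphi_\chi^2-m)\,d\tau\Big)\N_y\alpha=O_{\mathrm{per}}(1).
\]
The field $\del_zV-(\dv_yV)\del_z$ is divergence free, and equals the third term up to $O_{\mathrm{per}}(1)$. Thus \eqref{f:div} becomes
\[
\dv(\varphi^2\N\beta)=\dv F,\qquad F=O_{\mathrm{per}}(1).
\]
Let $\beta$ be the solution with mean zero. The function $\varphi$ is bounded above and below independently of $\kappa$. The energy estimate and the De Giorgi--Nash theorem \cite[Thm.\,8.24]{GT} bound $\beta$ in some $C^{0,\mu}$, with $0<\mu<1$, independently of $\kappa$. After dilating a ball of radius $1/\kappa$ to unit size, the coefficients are uniformly smooth, the source is $O(\kappa^{-1})$, and the oscillation of $\beta$ is $O(\kappa^{-\mu})$. Schauder estimates give
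\[
|\N\beta|=O(\kappa^{1-\mu})=o(\kappa).
\]

We check \eqref{f:ineq}. The function $\beta$ enters $a$ through $d\beta$, and $b$ through the factor $e^{2i\beta}$, so only its first derivatives occur. On $C$, the leading parts of $b$ and $d\varphi$ are multiples of $dz$. Hence the left side of \eqref{f:ineq} minus the right side equals
\[
\kappa^2\big(\mathcal E+9|\N_y\alpha|^2\big)+o(\kappa^2),
\]
where $\mathcal E$ is the same difference for $\varphi_{\chi(p)}$ and $U(\cdot,p)$, evaluated at $\tau=\kappa z$. By Proposition \ref{p:layers}, $\mathcal E$ has a positive lower bound. Outside $C$ we have $b=0$, and \eqref{f:ineq} reads
\[
\LL\sqrt\sigma/\sqrt\sigma+9|\kappa\,d\alpha+d\beta|^2>0.
\]
The first term is positive on a fixed neighbourhood of the critical set, and elsewhere the second is at least a positive constant times $\kappa^2$. So \eqref{f:ineq} holds for $\kappa$ large.

Let $D$ be a horizontal disc in $C$, with downward normal. By \eqref{f:current} and \eqref{f:a}, the left side of \eqref{f:overspun} is $6\kappa\int_D\sigma j\,dy+o(\kappa)$. The right side is $\int_{\del D}\varphi^2ds$, which is bounded.
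\end{proof}

\section{Discretization}\label{s:discrete}

In this section we approximate the densities of Theorem \ref{t:continuous} by finitely many centres. The bubble equations have to be solved exactly, and $Q$ has to remain positive up to each centre.

\begin{defn}
A \emph{configuration} consists of distinct points $p_1,\dots,p_n\in\R^3$ and nonzero real linear forms $\ell_1,\dots,\ell_n$. We call $\ell_i^3$ the \emph{charge} at $p_i$, and put
\[
P=\sum\frac{\ell_i^3}{r_i},\qquad P_i=P-\frac{\ell_i^3}{r_i},\qquad \Gamma=\sum\ell_i^3,\qquad B_i=\ip{P_i(p_i),\ell_i^3}.
\]
By antisymmetry, $B=(B_i)$ lies in the hyperplane $\Pi=\{\sum B_i=0\}$. The configuration is \emph{regular} if $B=0$, $Q(P)>0$ away from the centres, $Q'(P_i(p_i),\ell_i)>0$ for all $i$, and $Q(\Gamma)>0$. It is \emph{flexible} if the derivative of $B$ with respect to $(\ell_i)$ maps onto $\Pi$.
\end{defn}

\begin{rmk}\label{r:open}
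Regularity is an open condition among solutions of $B=0$. Indeed, $\ip{P_i,\ell_i^3}=O(r_i)$, so \eqref{f:expand} gives $Q(P)\geq c/r_i-c'$ near $p_i$, with $c>0$ and $c'$ locally uniform. Near infinity, $rP=\Gamma+O(1/r)$. The remaining region is compact.
\end{rmk}

\begin{prop}\label{p:discrete}
There is a regular flexible configuration which has an overspun disc and satisfies $\ip{\Gamma,\ell_i^3}\neq0$ for all $i$.
\end{prop}

\begin{proof}
Let $P_*=\varphi\Re(u^3)$ be given by Theorem \ref{t:continuous}, and let $G>0$ be the Green's function of $\LL$. By Lemma \ref{l:positive} we can write $\LL P_*=\sum_{\nu=0}^2(m_\nu^*)^3$, where the $m_\nu^*$ are smooth fields of linear forms. They are the three factors of $P_*$, and $Q'(P_*,m_\nu^*)>0$.

\textbf{Step 1} (Linearization). For a triple $m=(m_\nu)$ of $C^{0,1/2}$ fields of linear forms, put
\[
P[m]=\LL^{-1}\sum m_\nu^3,\qquad \mathcal F_\nu(m)=\ip{P[m],m_\nu^3}.
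\]
Then $\mathcal F(m^*)=0$. We claim that $d\mathcal F(\dot m)=(f_\nu)$ has a solution at $m^*$, depending linearly and boundedly on $(f_\nu)\in C^{0,1/2}$, whenever $\int\sum f_\nu=0$.

At each point consider the linear map sending $\dot m\in\R^6$ to
\[
\dot S=3\sum(m_\nu^*)^2\dot m_\nu,\qquad y_\nu=3\ip{P_*,(m_\nu^*)^2\dot m_\nu}.
\]
If all $y_\nu$ vanish, then each $\dot m_\nu$ is a multiple of $m_\nu^*$, since the factors are simple. The three cubes are linearly independent, so the map is injective. By dimension its image is the hyperplane $\ip{P_*,\dot S}=\sum y_\nu$ in $\R^4\times\R^3$. The linearized equation is $y_\nu=f_\nu-\ip{\dot P,(m_\nu^*)^3}$, where $\LL\dot P=\dot S$. It therefore suffices to find $\dot P\in C^{2,1/2}$ with
\[
\ip{P_*,\LL\dot P}+\ip{\dot P,\LL P_*}=\sum f_\nu.
\]
By \eqref{f:current}, the left side is the variation of $\ip{P,\LL P}=12\dv(\varphi^2a)$. For the variation $\dot u=i\beta u$, $\dot\varphi=0$ it equals $12\dv(\varphi^2\N\beta)$. Solving for $\beta$ proves the claim. Consequently the map
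\[
(m,c)\mapsto\mathcal F(m)-(c,c,c),\qquad c\in\R,
\]
has a derivative at $(m^*,0)$ with a bounded right inverse.

\textbf{Step 2} (The discrete equations). Take the Voronoi cells of a maximal $\delta$-separated set in $S^3$. In each cell choose three points, one of each type $\nu$, so that all chosen points are at least $\delta/10$ apart. Denote them by $p_i$. Let $\nu(i)$ be the type of $p_i$, and let $v_i=O(\delta^3)$ be the volume of its cell. Put $G_\delta=\min(G,\Lambda/\delta)$, with a constant $\Lambda$ so large that the sets $O_i=\{G(\cdot,p_i)>\Lambda/\delta\}$ lie in the balls of radius $\delta/30$ about the $p_i$. Define
\[
T_\nu^\delta\phi=\sum_{\nu(i)=\nu}v_i\,G_\delta(\cdot,p_i)\,\phi(p_i).
\]
Writing $d$ for distance, we have $G=O(d^{-1})$ and $|\N G_\delta|=O((d+\delta)^{-2})$. It follows that
\[
\|T_\nu^\delta\phi-\LL^{-1}\phi\|_{C^0}=O(\delta^{1/2})\|\phi\|_{C^{0,1/2}},\qquad \|T_\nu^\delta\phi\|_{C^{0,1}}+\|\LL^{-1}\phi\|_{C^{0,1}}=O(1)\|\phi\|_{C^0}.
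\]
By interpolation, $T_\nu^\delta\to\LL^{-1}$ in the operator norm of $C^{0,1/2}$. Put
\[
P^\delta[m]=\sum T_\nu^\delta(m_\nu^3),\qquad \mathcal F^\delta_\nu(m)=\ip{P^\delta[m],m_\nu^3}.
\]
Then $\mathcal F^\delta\to\mathcal F$ in $C^1$ on bounded sets. By Step 1 and the implicit function theorem, for small $\delta$ there is a solution of $\mathcal F^\delta(m)=(c,c,c)$, and $m\to m^*$ as $\delta\to0$.

Set $\ell_i=v_i^{1/3}m_{\nu(i)}(p_i)$. Since $\ip{\ell_i^3,\ell_i^3}=0$, we have
\[
v_i\mathcal F^\delta_{\nu(i)}(m)(p_i)=\sum_{j\neq i}G(p_i,p_j)\ip{\ell_j^3,\ell_i^3}=:B_i.
\]
As $\sum B_i=0$, we get $c=0$ and $B=0$. The derivative of $\mathcal F^\delta(m)-(c,c,c)$ is surjective. Evaluating at the $p_i$, and using $\sum B_i=0$ again, shows that the derivative of $B$ in $(\ell_i)$ maps onto $\Pi$.

\textbf{Step 3} (Positivity and flux). Let $P=\sum G(\cdot,p_i)\ell_i^3$ and $P^\delta=P^\delta[m]$. The $P^\delta$ are uniformly Lipschitz and converge uniformly to $P_*$. Outside the sets $O_i$ we have $P=P^\delta$. On $O_i$, with $d=d(\cdot,p_i)$ and $\ell=m_{\nu(i)}(p_i)$, we have
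\[
P=P^\delta+\lambda\ell^3,\qquad 0\leq\lambda=O(\delta^3/d),\qquad|d\lambda|=O(\delta^3/d^2),\qquad\ip{P^\delta,\ell^3}=O(d).
\]
By \eqref{f:expand}, $Q(P)=Q(P^\delta)+\lambda Q'(P^\delta,\ell)+O(\delta^6)$. For small $\delta$, both $Q(P^\delta)$ and $Q'(P^\delta,\ell)$ have positive lower bounds. So $Q(P)>0$ away from the centres. By Lemma \ref{l:Q}, $Q'$ is positive on the regular part of $P$ at each centre.

The same estimates show that $\sqrt{Q(P)}\to\sqrt{Q(P_*)}$ in $L^1$. They also show that $\ip{P,dP}-\ip{P^\delta,dP^\delta}$ is $O(\delta^3/d)$ on $O_i$, hence $O(\delta^2)$ in $L^1(S^3)$. Thus $\ip{P,dP}\to\ip{P_*,dP_*}$ as distributions. Average the two sides of \eqref{f:overspun}, with a smooth weight, over small Euclidean translates of the disc of Theorem \ref{t:continuous}. The averages converge as $\delta\to0$. So for small $\delta$, some translate misses the centres and is overspun for $P$.

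\textbf{Step 4} (Return to $\R^3$). The $\ell_i$ are not all proportional, so each function $\ip{P,\ell_i^3}$ has a pole. By unique continuation its zero set is nowhere dense. Choose a point $p_\infty$ off these sets, the centres and the disc, and project stereographically from $p_\infty$. The Euclidean metric is $\varpi^4$ times the metric of $S^3$, for a positive function $\varpi$, and
\[
G(p,q)=\frac{\varpi(p)\varpi(q)}{4\pi|p-q|}.
\]
Hence $P/\varpi$ belongs to the configuration with charges $\varpi(p_i)\ell_i^3/4\pi$. The $B_i$ change by a common constant factor, and both sides of \eqref{f:overspun} are unchanged. The total charge $\Gamma$ is a positive multiple of $P(p_\infty)$, which gives the remaining assertions.
\end{proof}

\section{Construction of solutions}\label{s:construction}

The charges of Proposition \ref{p:discrete} were determined by the bubble equations, whereas Theorem \ref{t:main} requires integral charges. In \S\ref{ss:light} we modify the configuration so that the equations can instead be solved for the positions. In \S\ref{ss:proofs} we prove the two theorems.

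\subsection{Adding centres of small charge}\label{ss:light}

\begin{lemma}\label{l:light}
Fix a regular flexible configuration. Let $q_1,\dots,q_s$ be distinct points other than the centres, and let $m_a$ be a linear factor of $P(q_a)$ with $Q'(P(q_a),m_a)>0$. Then there are smooth families $\ell_i(w)$ and $m_a(w)$, equal to $\ell_i$ and $m_a$ at $w=0$, such that for small $w>0$ the charges $\ell_i(w)^3$ at $p_i$ and $w\,m_a(w)^3$ at $q_a$ form a regular flexible configuration. Moreover
\[
|\ell_i'(0)|\leq c_0\sum_{a,j}\frac{|\ip{\ell_j^3,m_a^3}|}{|q_a-p_j|},
\]
where $c_0$ depends only on the original configuration.
\end{lemma}

\begin{proof}
Omit the equation at $p_1$, which follows from the others, and divide the equations at the $q_a$ by $w$. At $w=0$ the equations at $p_2,\dots,p_n$ do not involve the $m_a$, and their derivative in $(\ell_i)$ is an isomorphism on a fixed subspace. The equation at $q_a$ is $\ip{P(q_a),m_a^3}=0$. Its derivative in $m_a$ is nonzero, since the factor is simple. The implicit function theorem gives the families, the estimate and flexibility.

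Near $q_a$ apply \eqref{f:expand} with $\lambda=w/|p-q_a|$. The first term has a positive lower bound, the second is positive, and the third is $O(w^2)$. Elsewhere we argue as in Remark \ref{r:open}.
\end{proof}

\begin{prop}\label{p:nondegenerate}
There is a regular configuration with an overspun disc such that:
\begin{enumerate}
\item $\ip{\Gamma,\ell_i^3}\neq0$ for all $i$.
\item The gradient of $\ip{P_i,\ell_i^3}$ at $p_i$ is nonzero for all $i$.
\item The derivative of $B$ with respect to the positions $(p_i)$ maps onto $\Pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Start from Proposition \ref{p:discrete}, and fix a centre $p_i$. Using $SL_2(\R)$ we may assume $\ell_i=X$. By regularity, $P_i(p_i)(x)=-3L_0x+O(x^2)$ with $L_0>0$. For a small number $x>0$, the function
\[
p\mapsto P(p)(x)=\frac{x^3}{r_i}-3L_0x+O(x^2+r_i)
\]
has negative radial derivative on $\{0<r_i\leq x^2/L_0\}$, and is negative on the boundary sphere. So its zero set in this ball is a smooth sphere $S$ around $p_i$, of radius comparable to $x^2$, on which its gradient is nonzero. The form $m=\pm(X-xY)$ divides $P$ along $S$, and we choose the sign so that $Q'(P,m)>0$. For $x$ small, $S$ misses the disc, and $m$ divides neither $\Gamma$ nor any $\ell_j$. Thus centres added on $S$ by Lemma \ref{l:light} satisfy items (1) and (2), and for small $w$ all the properties already achieved persist.

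Suppose item (2) fails at $p_i$, and add one centre on $S$. Its charge contributes to the $w$-derivative of the gradient at $p_i$ a vector of length comparable to $x^3/x^4$. The change of the old charges contributes $O(1)$ as $x\to0$, by the estimate in Lemma \ref{l:light}. So for $x$ small, and then $w$ small, the gradient is nonzero. Treating the original centres in turn, we obtain item (2).

For item (3), take one such sphere $S$, and put $v_j(q)=\ip{\ell_j^3,m^3}/|q-p_j|$. Then $v=(v_j)$ maps $S$ to $\Pi$. We claim that the images of its differential span $\Pi$. Suppose that $\sum c_jv_j$ is constant on $S$. Then so is $\sum_{j\neq i}(c_j-c_i)v_j$, which is harmonic inside $S$. This function is therefore constant inside $S$, and hence everywhere. Its residues vanish, so all the $c_j$ are equal, which proves the claim.

Choose distinct points $q_a\in S$ at which the images of the differential together span $\Pi$, and add centres there. Omit one of the old equations, and divide the others and the new ones by $w$. As $w\to0$, the derivative of these equations in $(q_a)$ converges to that of
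\[
\Big(-\sum_av_j(q_a)\Big)_j,\qquad\Big(\ip{P(q_a),m^3}\Big)_a.
\]
Displacements normal to $S$ map onto the second group. Tangential displacements fix the second group and map onto the first. Hence item (3) holds for small $w$.
\end{proof}

\subsection{Existence}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the configuration of Proposition \ref{p:nondegenerate}. As $Q(\Gamma)>0$, we can use $SL_2(\R)$ to make $Y$ a factor of $\Gamma$. By item (1) of that proposition no $\ell_i$ is a multiple of $Y$. So
\[
\ell_i^3=c_i(x-x_i)^3,\qquad c_i\neq0,\qquad\sum c_i=0.
\]

\textbf{Step 1} (Integral charges). For $\Lambda$ large choose integers $n_i=\Lambda c_i+O(1)$ with $\sum n_i=1$. Replace $c_i$ by $n_i/\Lambda$, and $x_i$ by nearby rational numbers. By item (3) of Proposition \ref{p:nondegenerate} we can restore $B=0$ by moving the centres slightly. All the other conclusions of that proposition persist, by Remark \ref{r:open}. Multiply $P$ by $\Lambda$. Then replace $P(x)$ by $c^3P(x/c)$, where $c>0$ is a common denominator of the $x_i$. Both operations belong to $GL_2^+(\R)$. The charges are now $n_i(x-x_i)^3$, with integers $n_i\neq0$ and $x_i$, and they stay fixed from here on. Put $h_i=\operatorname{sign}n_i$ and $k=\sum n_ix_i$.

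\textbf{Step 2} (Unit charges and the constant term). For points $p_{is}$ near $p_i$, where $1\leq s\leq|n_i|$, and for $\epsilon$ near $0$, consider
\[
P=3\epsilon(k-x)+\sum_ih_i\lambda_i(x-x_i)^3,\qquad\lambda_i=\sum_s\frac1{|p-p_{is}|}.
\]
Let $P^{(i)}$ be $P$ without the $i$-th term of the sum. The bubble equations are
\[
B_{is}:=h_iP^{(i)}(p_{is})(x_i)=0.
\]
They are smooth in $(p_{is},\epsilon)$, even when points with the same index $i$ coincide. Their sum vanishes identically, because $\sum n_i(k-x_i)=0$.

Linearize at $p_{is}=p_i$ and $\epsilon=0$. Displacements independent of $s$ give all values of the sums $\sum_sB_{is}$ with total zero, by item (3) of Proposition \ref{p:nondegenerate}. Displacements with $\sum_s\dot p_{is}=0$ leave these sums fixed, and by item (2) they give all values of the differences $B_{is}-B_{is'}$. So the system is a submersion in the positions, onto the hyperplane $\sum B_{is}=0$. Its kernel contains the displacements with $\sum_s\dot p_{is}=0$ which are orthogonal to the gradient in item (2). Thus there are solutions arbitrarily close to the given one with all $p_{is}$ distinct, first with $\epsilon=0$ and then with $\epsilon>0$.

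\textbf{Step 3} (Positivity). Near $p_i$, the function $P^{(i)}(\cdot)(x_i)$ is uniformly Lipschitz and vanishes at every $p_{is}$. Its product with $\lambda_i$ is therefore bounded, and \eqref{f:expand} gives
\[
Q(P)=\lambda_iQ'\big(P^{(i)},h_i(X-x_iY)\big)+O(1).
\]
The coefficient of $\lambda_i$ has a positive lower bound. So $Q>0$ on a fixed neighbourhood of $p_i$, and $|p-p_{is}|\,Q$ has a positive limit at $p_{is}$.

Near infinity, translate $x$ so that $k=0$. The total charge is then $\Gamma=x^3-3L_1x-2M_1$, with $L_1^3-M_1^2=Q(\Gamma)>0$. The components of $rP$ are
\[
(H,K,L,M)=(1,\,0,\,L_1+\epsilon r,\,M_1)+O(1/r).
\]
By \eqref{f:Q}, $Q(rP)=(L_1+\epsilon r)^3(1+O(1/r))-M_1^2$. This is positive outside a ball which does not depend on $\epsilon\geq0$. On the remaining compact region $Q>0$ by continuity. The disc remains overspun.

Finally dilate $\R^3$ by the factor $\epsilon$, and divide $P$ by $\epsilon$. This brings $P$ to the form \eqref{f:P}, with unit charges whose signs sum to $1$. Items (1) and (2) of the theorem hold, since $Q>0$ implies $K^2+HL>0$. Items (3) and (4) follow from Propositions \ref{p:smooth} and \ref{p:ctc}.
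\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4d}]
Take the configuration of Proposition \ref{p:nondegenerate}, and let $P_i^0$ be the constant cubic $P_i(p_i)$. For small $\epsilon>0$ put
\[
\Gamma_i=\ell_i^3+\epsilon P_i^0,\qquad\Gamma_\epsilon=\sum\Gamma_i,\qquad P=\epsilon\Gamma_\epsilon+\sum\frac{\Gamma_i}{r_i}.
\]
The form $\hat\omega$ exists when the regular part of $P$ at each $p_i$ pairs to zero with $\Gamma_i$. These pairings sum to zero, so by item (3) of Proposition \ref{p:nondegenerate} we can make them vanish by moving the centres by $O(\epsilon)$. Near $p_i$ we then have
\[
\frac{r_i}{r_i+\epsilon}P=P_i^0+\frac{\ell_i^3}{r_i+\epsilon}+O(r_i+\epsilon).
\]
Since $\ip{P_i^0,\ell_i^3}=0$ and $Q'(P_i^0,\ell_i)>0$, formula \eqref{f:expand} shows that this cubic has $Q>0$ whenever $r_i+\epsilon$ is small. At $r_i=0$ this gives $\lim r_i^4Q=Q(\Gamma_i)>0$. Near infinity $P=(\epsilon+r^{-1})\Gamma_\epsilon+O(r^{-2})$, and $Q(\Gamma_\epsilon)>0$. So $Q>0$ everywhere, with a positive limit at infinity.

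The disc remains overspun. By \eqref{f:4d}, a curve with $dt+\hat\omega>\sqrt Q\,ds$ is timelike, and the argument of Proposition \ref{p:ctc} gives a closed timelike curve through every point.
\end{proof}

\end{document}
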